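\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\Fe{F_\varepsilon}
\def\ue{u^\varepsilon}
\def\ou{\overline u}
\def\SYM{\mathcal{S}(n)}
\def\Id{\mathrm{Id}}
\def\FA{\textbf{(F1)}$_{\alpha,\rho}$}
\def\fin{\hfill$\square$\medskip}

\title{An Optimal Stability Result for Viscosity Solutions of Nonlinear Parabolic Equations with Weak Convergence in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G. Barles proved that viscosity solutions of fully nonlinear parabolic equations are stable under weak convergence in time of the nonlinearities, provided their moduli of continuity are uniformly small in $L^1$. We weaken this assumption to a bound on the time primitives of the nonlinearities, which are required to have a modulus $\rho$ in time with values in the $\alpha$-H\"older functions of $(x,u,Du)$. Nothing uniform is assumed in $D^2u$. Stability holds in this class if and only if $\int_0^1 (\rho(h)h^{\alpha/2-1})^{1+\alpha}\,dh/h<\infty$.

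\medskip
\noindent{\bf R\'esum\'e. Un r\'esultat optimal de stabilit\'e pour les solutions de viscosit\'e avec convergence faible en temps.}
Nous affaiblissons l'hypoth\`ese d'\'equicontinuit\'e du th\'eor\`eme de stabilit\'e de G. Barles en une borne h\"old\'erienne sur les primitives en temps des non-lin\'earit\'es, et nous d\'eterminons exactement la r\'egularit\'e en temps que ces primitives doivent avoir.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

On \'etudie le passage \`a la limite dans les \'equations paraboliques d\'eg\'en\'er\'ees (\ref{Fe}) lorsque seules les primitives en temps des $\Fe$ convergent vers celle de $F$. G. Barles \cite{B} a trait\'e le cas o\`u les modules de continuit\'e des $\Fe$ sont uniform\'ement petits dans $L^1$. Nous autorisons en plus, pour chaque valeur fix\'ee de la matrice hessienne, un terme $H_\e$ qui v\'erifie seulement
$$\Big\|\int_s^t H_\e\Big\|_{C^{0,\alpha}}\le C\rho\Big(\int_s^t\mu_\e\Big),\qquad (\mu_\e)_\e \hbox{ born\'ee dans } L^1,$$
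la norme \'etant prise en $(x,u,Du)$. L'hypoth\`ese pr\'ecise est \FA\ ci-dessous. Le Th\'eor\`eme~\ref{mr} affirme que les semi-limites relax\'ees de sous-solutions et de sursolutions sont toujours des sous-solutions et des sursolutions de l'\'equation limite si et seulement si l'int\'egrale (\ref{Y}) converge. Pour $\rho(h)=h^\gamma$, cela signifie $\gamma+\alpha/2>1$. La preuve utilise un correcteur par \'echelle, solution d'une \'equation de la chaleur dont la viscosit\'e d\'epend de l'\'echelle. Les contre-exemples sont du premier ordre.

\section{Introduction: the main result and its proof}

This Note determines how irregular in time a sequence of fully nonlinear parabolic equations may be, for a given H\"older regularity in the other variables, if weak convergence in time is to suffice for passing to the limit. The equations are
\begin{equation}\label{Fe}
\ue_t+\Fe(x,t,\ue,D\ue,D^2\ue)=0\quad\hbox{in }\Omega\times(0,T),
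\end{equation}
with $\Omega\subset\R^n$ open, and the expected limit is
\begin{equation}\label{F}
u_t+F(x,t,u,Du,D^2u)=0\quad\hbox{in }\Omega\times(0,T).
\end{equation}
We set $z=(x,r,p)\in\Omega\times\R\times\R^n$ and also write $F(t,z,X)$ for $F(x,t,r,p,X)$, where $X$ belongs to the space $\SYM$ of symmetric matrices. Throughout, $F$ and each $\Fe$ belong to $L^1(0,T;C(\mathcal K))$ for every compact set $\mathcal K$ of pairs $(z,X)$, and are degenerate elliptic, that is, nonincreasing in $X$. This is the framework of \cite{B}. We denote by $\|f\|$ the supremum norm of a function $f$, by $\omega(f,\cdot)$ its modulus of continuity and, for $0<\alpha\le1$, by $\|f\|_\alpha$ the sum of $\|f\|$ and of its H\"older seminorm of order $\alpha$. Thus $\|f\|_1$ is the Lipschitz norm.

Viscosity solutions of equations which are only measurable in time go back to H. Ishii \cite{I} and to P.-L. Lions and B. Perthame \cite{LP}. For second-order equations see D. Nunziante \cite{N} and M. Bourgoing \cite{Bo}, and for the general theory see \cite{CIL}. G. Barles \cite{B} showed that the half-relaxed limits
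$$\ou(x,t)=\limsup_{(y,s)\to(x,t),\ \e\to0}\ue(y,s),\qquad \underline u(x,t)=\liminf_{(y,s)\to(x,t),\ \e\to0}\ue(y,s)$$
of sub- and supersolutions of (\ref{Fe}) are sub- and supersolutions of (\ref{F}) under two assumptions.

\smallskip
\noindent{\bf (F1)} On every compact set of pairs $(z,X)$, $\ \sup_\e\int_0^T\omega(\Fe(t),\delta)\,dt\to0$ as $\delta\to0$.

\noindent{\bf (F2)} For every $(z,X)$, $\ \int_s^t(\Fe-F)(t',z,X)\,dt'\to0$ locally uniformly in $s,t\in(0,T)$.

\smallskip
Assumption {\bf (F1)} sees no cancellation in time. It excludes, for instance, a term $\dot w_\e(t)H(x,u,Du)$ with $\dot w_\e$ unbounded in $L^1$. Such terms are the subject of the pathwise theory of P.-L. Lions and P. E. Souganidis \cite{LS1,LS2} and of its rough path versions \cite{CFO,BKMZ}, where $H$ has to be smooth or to have a special structure. The closest result to ours is due to P.-L. Lions, B. Seeger and P. E. Souganidis \cite{LSS}. It concerns the first-order equation $u_t=\sum_iH_i(Du)\dot w^i$ and gives, in particular, stability for $H_i\in C^{0,\alpha}$ and paths bounded in $C^{0,\gamma}$ when $\gamma+\alpha/2>1$. These authors leave open the case of Hamiltonians depending on $x$ or $u$. For ordinary differential equations, the idea of putting the assumptions on the primitives is due to J. Kurzweil \cite{K}. It is now part of the theory of nonlinear Young integrals \cite{Y,HL,G}.

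We keep {\bf (F2)} and weaken {\bf (F1)}. Let $0<\alpha\le1$, and let $\rho\not\equiv0$ be a continuous, concave, nondecreasing function on $[0,\infty)$ with $\rho(0)=0$. A box is a product of compact intervals.

\smallskip
\noindent\FA\ For every $X\in\SYM$, every box $K\subset\Omega\times\R\times\R^n$ and every compact interval $I\subset(0,T)$, one can write $\Fe(t,z,X)=G_\e(t,z)+H_\e(t,z)$ with $G_\e,H_\e\in L^1(I;C(K))$, in such a way that
\begin{itemize}
\item[(i)] $\lim_{\delta\to0}\limsup_{\e\to0}\int_I\omega(G_\e(t),\delta)\,dt=0$;
\item[(ii)] for some constant $C$ and some functions $\mu_\e\ge0$ which are bounded in $L^1(I)$,
$$\Big\|\int_s^tH_\e(t',\cdot)\,dt'\Big\|_\alpha\le C\rho\Big(\int_s^t\mu_\e(t')\,dt'\Big)\quad\hbox{for all $s<t$ in $I$;}$$
\item[(iii)] the $G_\e$ are bounded in $L^1(I;C(K))$, or the $H_\e$ do not depend on $r$.
\end{itemize}

Taking $H_\e=0$, we see that {\bf (F1)} implies \FA\ for all $\alpha$ and $\rho$. Notice also that $X$ is frozen, so that no equicontinuity in $X$ is required. Our result reads as follows.

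\begin{theorem}\label{mr}
{\rm (a)} Assume \FA, {\bf (F2)} and
\begin{equation}\label{Y}
\int_0^1\Big(\frac{\rho(h)}{h^{1-\alpha/2}}\Big)^{1+\alpha}\,\frac{dh}{h}<\infty .
\end{equation}
If the $\ue$ are locally uniformly bounded subsolutions (resp. supersolutions) of (\ref{Fe}), then $\ou$ is a subsolution (resp. $\underline u$ is a supersolution) of (\ref{F}).

{\rm (b)} If the integral in (\ref{Y}) diverges, then in every dimension there are first-order nonlinearities $\Fe(x,t,p)$ on $\R^n\times(0,T)\times\R^n$, satisfying \FA\ with $G_\e=0$, $\mu_\e=1$ and {\bf (F2)} with $F=0$, and smooth subsolutions of (\ref{Fe}) which converge uniformly to $ct$ for some $c>0$.
\end{theorem}

For $\rho(h)=h^\gamma$, condition (\ref{Y}) means $\gamma+\alpha/2>1$. On the critical line, for $\rho(h)=h^{1-\alpha/2}|\log h|^{-\lambda}$ near $0$, it means $\lambda>1/(1+\alpha)$. For $\alpha=1$ it is $\int_0^1\rho(h)^2h^{-2}dh<\infty$, and we shall see that this cannot be relaxed even for nonlinearities which are affine in $(x,p)$. Part (b) is proved in Section~\ref{disc}. The rest of this section is devoted to (a).

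Condition (\ref{Y}) is equivalent to $\sum_j\vartheta_j^{1+\alpha}<\infty$, where
\begin{equation}\label{vt}
\vartheta_j:=2^{(2-\alpha)j}\rho(4^{-j}).
\end{equation}
In the spirit of the perturbed test function method of L. C. Evans \cite{E}, we cancel the oscillations of time scale $4^{-j}$ by a corrector whose Hessian has size about $\vartheta_j$. The difficulty is that $\sum\vartheta_j$ may diverge, so that the Hessian of the full corrector is not bounded and cannot be inserted in $\Fe$. We therefore put the corrector on a second space variable, as in a sup-convolution. At a maximum point it is then touched from below by a paraboloid, so the Laplacian of each of its partial sums controls the whole Hessian of that sum. Small artificial viscosities, one for each scale, use this to absorb the errors.

We fix $\beta=\alpha/2$ and $\nu=\alpha/8$, and use the operator norm on $\SYM$. For $\xi=(s,y)$ and $\xi'=(s',y')$ in $\R\times\R^n$, let $d(\xi,\xi')=|s-s'|^{1/2}+|y-y'|$. The intervals $[l4^{-j},(l+1)4^{-j})$, $l\in\mathbb Z$, are said to be of generation $j$, and $[s]_j$ is the left endpoint of the one which contains $s$. A function of $s$, and possibly of other variables, is \emph{$j$-balanced} if it is orthogonal to the affine functions of $s$ on each interval of generation $j$. We first need a weighted version of the Schauder estimates for data which are only measurable in time (see \cite{Br}).

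\begin{lemma}\label{heat}
Let $c>0$, $a\in[c,2c]$ and $S_t=e^{ta\Delta}$. Let $g(s,y)$ be bounded, measurable, $0$-balanced and zero for large $|s|$, and set $\chi(s)=\int_{-\infty}^sS_{s-s'}g(s')\,ds'$. Assume that, for some $\xi_0=(s_0,y_0)$ and all $s,y,y'$,
$$|g(s,y)-g(s,y')|\le|y-y'|^\alpha\big(1+|s-s_0|^{1/2}+|y-y_0|+|y'-y_0|\big)^{1/2}.$$
Then there is $C=C(n,\alpha,c)$ such that $|\chi|\le C\|g\|$ and, if $\xi=(s,y)$ and $d=d(\xi,\xi_0)\le1$,
$$|D\chi(\xi)|+|D^2\chi(\xi)|\le C,\quad |D^2\chi(\xi)-D^2\chi(\xi_0)|\le Cd^\beta,\quad |D\chi(s,y_0)-D\chi(\xi_0)|\le Cd^{1+\beta}.$$
\end{lemma}

\noindent{\bf Proof:} For $k\ge1$ the kernel of $D^kS_t$ has mean zero. Hence, for $|y-y_0|\le1$,
\begin{equation}\label{ker}
|D^kS_tg(s')(y)|\le C_k\,t^{(\alpha-k)/2}(1+t+|s'-s_0|)^{1/4}.
\end{equation}
A derivative in $t$ counts as two derivatives in $y$. Let $l_0=\lfloor s_0\rfloor-2$, and write $\chi=\chi^-+\chi^+$ according to whether $s'<l_0$ or $s'\ge l_0$.

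On $[l_0-m,l_0-m+1)$, $m\ge1$, we may subtract from $S_{s-s'}$ its Taylor polynomial of degree one in $s'$, because $g$ is balanced. By (\ref{ker}), this interval contributes at most $Cm^{(\alpha-k-4)/2+1/4}\le Cm^{-7/4}$ to $D^k\chi^-(\xi)$, for $1\le k\le4$. These derivatives are therefore bounded on $\{d(\cdot,\xi_0)\le1\}$. Since $\chi^-$ solves the heat equation there, it satisfies the three estimates.

For $\chi^+$, the first estimate follows from $\int_0^4t^{(\alpha-2)/2}dt<\infty$. In the two differences, the times $s'\ge s_0-2d^2$ contribute $O(d^\alpha)$ and $O(d^{1+\alpha})$ respectively. By the mean value theorem, the earlier times contribute at most
$$C\int_{d^2}^4\big(d\,t^{(\alpha-3)/2}+d^2t^{(\alpha-4)/2}\big)dt\le Cd^\beta\quad\hbox{and}\quad Cd^2\int_{d^2}^4t^{(\alpha-3)/2}dt\le Cd^{1+\beta}.$$
Finally, $|\chi|\le C\|g\|$ follows from the same splitting at an arbitrary point, using $\|S_tg\|\le\|g\|$ and $\|\partial_t^2S_tg\|\le Ct^{-2}\|g\|$. \fin

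The correctors are given by the next result.

\begin{proposition}\label{cor}
For every $\delta\in(0,1)$ there is $\sigma=\sigma(n,\alpha,\delta)>0$ with the following property. Let $0\le J<N$ be integers, and let $\theta_j$, $J\le j<N$, be positive numbers such that
$$2^{-\nu}\le\theta_{j+1}/\theta_j\le2^\nu\quad\hbox{and}\quad\sum_j\theta_j^{1+\alpha}\le\sigma.$$
Let $f_j(s,y,v,q)$ be measurable $j$-balanced functions on $\R\times\R^n\times\R\times\R^n$, equal to zero for $s\notin[0,1)$, with $\|f_j(s,\cdot)\|_\alpha\le\theta_j2^{j\alpha}$. Then there is a function $\psi(s,y)$, Lipschitz continuous, with $D\psi$ continuous and $|\psi|+|D\psi|\le\delta$, such that at every point $(\bar s,\bar y)$ where
\begin{equation}\label{contact}
\psi(\bar s,\bar y+h)+\psi(\bar s,\bar y-h)-2\psi(\bar s,\bar y)\ge-|h|^2\quad\hbox{for all }h\in\R^n,
\end{equation}
we have
\begin{equation}\label{super}
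\psi_s(s,\bar y)\ge\sum_jf_j\big(s,\bar y,\psi(s,\bar y),D\psi(s,\bar y)\big)-\delta\quad\hbox{for a.e. $s$ near $\bar s$.}
\end{equation}
For fixed $(\theta_j)$, the map $(f_j)\mapsto\psi$ is continuous for the uniform norms on $\{0\le s\le1\}$.
\end{proposition}

\noindent{\bf Proof:} Let $c=\delta/(2n+3)$ and $\ell_j=2^{-j}$. We use viscosities $a_j\in[c,2c]$, to be chosen in Step~3. The constants $C,C_1$ depend only on $n,\alpha,c$. Starting from $\psi_J=0$, we define
$$g_j(s,y)=f_j\big(s,y,\psi_j([s]_j,y),D\psi_j([s]_j,y)\big),\qquad\psi_{j+1}=\psi_j+\chi_j,$$
where $\chi_j$ is the solution, given by Duhamel's formula, of
$$\partial_s\chi_j=a_j\Delta\chi_j+g_j,\qquad\chi_j=0\ \hbox{ for }s\le0.$$
We set $\psi=\psi_N$. The function $g_j$ is $j$-balanced, since the time is frozen in $\psi_j$. It is also H\"older continuous in $y$, as we check below, so the equation for $\chi_j$ holds for every $y$ and a.e. $s$. The continuity of $(f_j)\mapsto\psi$ follows by induction, since $g_j\mapsto(\chi_j,D\chi_j)$ is bounded for the uniform norms on $\{0\le s\le1\}$.

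\smallskip
\emph{Step 1: weighted estimates.} Set $m_j=1+|D^2\psi_j|$ and $A_j=\theta_jm_j$. We show by induction that, if $\sigma$ is small,
\begin{equation}\label{ind}
|\psi_j|+|D\psi_j|\le\delta,\qquad m_j(\xi')\le4\big(1+d(\xi,\xi')/\ell_j\big)^{2\nu}m_j(\xi)\quad\hbox{for all }\xi,\xi'.
\end{equation}
This is clear for $j=J$. Assume it up to the index $j$. Then, for every $\xi$, the function
$$(s,y)\mapsto g_j(\ell_j^2s,\ell_jy)/(CA_j(\xi))$$
satisfies the assumption of Lemma~\ref{heat} at the point corresponding to $\xi$. Therefore, for $d=d(\xi,\xi')\le\ell_j$,
\begin{gather}
|\chi_j|\le C\theta_j\ell_j^{2-\alpha}\le C\theta_j\ell_j,\qquad|D\chi_j(\xi')|\le C\ell_jA_j(\xi),\qquad|D^2\chi_j(\xi')|\le CA_j(\xi),\label{E1}\\
|D^2\chi_j(\xi')-D^2\chi_j(\xi)|\le CA_j(\xi)(d/\ell_j)^\beta,\label{E2}\\
|D\chi_j(\xi')-D\chi_j(\xi)|\le C\ell_jA_j(\xi)(d/\ell_j)^{1+\beta}\quad\hbox{if }y'=y.\label{E3}
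\end{gather}
The same holds for the smaller indices. For small $\sigma$, the last bound in (\ref{E1}) gives
\begin{equation}\label{slow}
2^{-\nu}\le m_{i+1}/m_i\le2^\nu\qquad(J\le i\le j).
\end{equation}
In particular $m_i\le2^{\nu i}$, and $|\psi_{j+1}|+|D\psi_{j+1}|\le C\max_i\theta_i\le\delta$.

Given $\xi,\xi'$ at distance $d$, let $i$ be the largest index in $[J,j+1]$ with $d\le\ell_i$, and let $i=J$ if there is none. By (\ref{E2}) and (\ref{slow}),
$$|m_i(\xi')-m_i(\xi)|\le C\sum_{J\le l<i}\theta_l\,2^{(\nu-\beta)(i-l)}m_i(\xi)\le m_i(\xi).$$
Hence $m_{j+1}(\xi')\le2\cdot2^{2\nu(j+1-i)}m_{j+1}(\xi)$. Since $2^{j+1-i}\le2(1+d/\ell_{j+1})$, this proves (\ref{ind}) for $j+1$. We record that, at every point and for all $i,j$,
\begin{equation}\label{A}
A_i\le2^{2\nu|i-j|}A_j,\qquad\hbox{where }2\nu=\beta/2\le1/4.
\end{equation}

\emph{Step 2: the error made at each scale.} Let $\xi=(s,y)$ and $\xi_j=([s]_j,y)$, and evaluate all the $A_i$ at $\xi$. By (\ref{E1}), (\ref{E3}) and (\ref{A}),
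$$|D\psi(\xi)-D\psi_j(\xi_j)|\le C\sum_{i\ge j}\ell_iA_i+C\sum_{i<j}\ell_jA_i2^{-\beta(j-i)}\le C\ell_jA_j.$$
For $i<j$, the equation gives $|\partial_s\chi_i|\le CA_i/\ell_i$ between $\xi_j$ and $\xi$. Thus
$$|\psi(\xi)-\psi_j(\xi_j)|\le C\sum_{i\ge j}\ell_iA_i+C\sum_{i<j}\ell_j^2A_i/\ell_i\le C\ell_jA_j.$$
Since $m_j\ge1$, it follows that
\begin{equation}\label{err}
|f_j(s,y,\psi,D\psi)-g_j(s,y)|\le\theta_j\ell_j^{-\alpha}(C\ell_j\theta_jm_j)^\alpha\le C_1\theta_j^{1+\alpha}m_j(s,y).
\end{equation}

\emph{Step 3: choice of the viscosities.} As $C_1$ does not depend on the $a_j$, we may assume $2C_1\sigma\le c$ and take
$$a_j=c+2C_1\sum_{j<i<N}\theta_i^{1+\alpha}.$$
Then $\sum_ja_j\Delta\chi_j=c\Delta\psi+2C_1\sum_j\theta_j^{1+\alpha}\Delta\psi_j$, and (\ref{err}) yields
\begin{equation}\label{main}
\psi_s-\sum_jf_j(s,y,\psi,D\psi)\ge c\Delta\psi+C_1\sum_j\theta_j^{1+\alpha}(2\Delta\psi_j-m_j).
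\end{equation}
The right-hand side is continuous. It is thus enough to show that it is larger than $-\delta$ at a point $\bar\xi=(\bar s,\bar y)$ satisfying (\ref{contact}). All quantities are now evaluated at $\bar\xi$.

Clearly $\Delta\psi\ge-n$. Next, fix $j$ and take $|h|=\ell_j$ in (\ref{contact}). For $i\ge j$, the second difference of $\chi_i$ is at most, by (\ref{E1}), (\ref{ind}) and (\ref{A}),
$$2\ell_j\sup_{|y-\bar y|\le\ell_j}|D\chi_i(\bar s,y)|\le C\ell_j\ell_i2^{2\nu(i-j)}A_i\le C\ell_j^2A_j2^{-(i-j)/2}.$$
For $i<j$, by (\ref{E2}), it differs from $D^2\chi_ih\cdot h$ by at most $C\ell_j^2A_j2^{-\beta(j-i)/2}$. Summing over $i$, we obtain
$$D^2\psi_j\ge-(1+C\theta_jm_j)\,\Id.$$
A symmetric matrix $Y\ge-\lambda\,\Id$, with $\lambda\ge0$, satisfies $\mathrm{tr}\,Y\ge|Y|-(n+1)\lambda$. For small $\sigma$ this gives $\Delta\psi_j\ge m_j/2-(n+2)$. The right-hand side of (\ref{main}) is therefore at least $-nc-2(n+2)C_1\sigma\ge-(2n+2)c>-\delta$. \fin

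\noindent{\bf Proof of Theorem~\ref{mr}\,(a):} The assumptions are invariant under the change of unknown $u\to-u$, so we consider subsolutions. We use Ishii's definition in the following form. An upper semicontinuous function $u$ is a subsolution of (\ref{F}) if $\phi_t(x_0,t_0)\le0$ whenever
\begin{itemize}
\item $\phi$ is smooth, $B$ is a primitive of some $b\in L^1(0,T)$, and $u-\phi+B$ has a local maximum at $(x_0,t_0)$;
\item $b(t)\le F(t,z,X)$ for a.e. $t$ near $t_0$ and all $(z,X)$ near $(z_0,X_0)$, where $z_0=(x_0,u(x_0,t_0),D\phi(x_0,t_0))$ and $X_0=D^2\phi(x_0,t_0)$.
\end{itemize}
The formulation in \cite{B} has $b+G\le F$ with $G$ continuous. It is equivalent to this one, since $G$ can be replaced locally by a slightly smaller constant, which is then absorbed in $b$ and $\phi$.

Suppose that $\phi,b,(x_0,t_0)$ are as above for $u=\ou$, and that $\phi_t(x_0,t_0)>0$. We may assume that $\phi\in C_c^\infty(\R^{n+1})$, and that the maximum equals $0$ and is strict on a compact neighborhood $V\times I$ of $(x_0,t_0)$. Shrinking $I$, we choose $\kappa\in(0,1)$ and a box $K$ with $z_0$ in its interior such that
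$$b(t)\le F(t,z,X)\ \hbox{ for a.e. $t\in I$ and all $z\in K$},\qquad\hbox{where }X:=X_0+2\kappa\,\Id.$$
Let $f_\e=\Fe(\cdot,\cdot,X)=G_\e+H_\e$ and $f=F(\cdot,\cdot,X)$ on $I\times K$. We extend all these functions to $z\in\R^{2n+1}$ by composition with the projection onto $K$. This preserves norms, moduli and independence of $r$. From now on, $\e$ runs through a sequence along which $\ue(x_\e,t_\e)\to\ou(x_0,t_0)$ for some points $(x_\e,t_\e)\to(x_0,t_0)$.

\smallskip
\emph{Step 1: a normalization.} If the $G_\e$ are bounded in $L^1(I;C(K))$, let $w_\e=0$. Otherwise let $w_\e(t)=\int_{t_0}^t(f_\e-f)(t',z_0)\,dt'$. In both cases $w_\e\to0$ uniformly on $I$. Set
$$P_\e(t,z)=f_\e\big(t,(x,r-w_\e(t),p)\big)-f(t,z)-\dot w_\e(t).$$
We claim that
\begin{equation}\label{norm}
\begin{array}{l}
P_\e=\tilde G_\e+\tilde H_\e,\hbox{ where $\tilde G_\e$ satisfies (i), $\int_I\|\tilde G_\e\|\,dt$ is bounded, $\tilde H_\e$ satisfies (ii),}\\[2pt]
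\hbox{and }\ \Gamma_\e:=\sup_{s,t\in I}\big\|\int_s^tP_\e\big\|\to0.
\end{array}
\end{equation}
In the first case take $\tilde H_\e=H_\e$. In the second case $H_\e$ does not depend on $r$, and we take $\tilde H_\e=H_\e-H_\e(t,z_0)$. Then $\|\tilde G_\e(t)\|$ is at most the sum of the oscillations of $G_\e(t)$ and $f(t)$ on $K$. This sum is bounded in $L^1(I)$ for small $\e$, by (i) and the convexity of $K$. Finally, (i) and (ii) show that the convergence in {\bf (F2)} is uniform in $z\in K$, and the shift by $w_\e$ changes the integrals by at most $\int_I\omega(G_\e(t),\|w_\e\|)\,dt$, which tends to $0$. This proves (\ref{norm}).

\smallskip
\emph{Step 2: change of time and decomposition into scales.} Fix $\delta\in(0,1)$. The constants $C_\delta$ below do not depend on $\e$, nor on the parameters $J,N,\lambda$ to come. Mollifying $\tilde G_\e$ in $z$ at a small fixed radius, we write, for small $\e$,
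$$P_\e=Q_\e+R_\e,\qquad\int_I\|R_\e\|\,dt\le\delta.$$
Here $Q_\e$ satisfies (ii) with a constant $C_\delta$ and with $\mu_\e+\|\tilde G_\e\|$ in place of $\mu_\e$, because $h\le C\rho(h)$ for bounded $h$. Choose $\eta>0$, depending on $\e$, such that $\int_I\omega(Q_\e(t),\eta)\,dt\le\delta$, and set
$$k(t)=\|R_\e(t)\|+\omega(Q_\e(t),\eta),\qquad\mu=1+\mu_\e+\|\tilde G_\e\|+|b|+k.$$
Let $\tau:I\to[0,1]$ be the increasing absolutely continuous bijection with $\dot\tau=\mu/\int_I\mu$. Note that $\mu\le C_\delta\dot\tau$. Define $Q$ by $Q_\e(t,z)=\dot\tau(t)Q(\tau(t),z)$. By the concavity of $\rho$,
$$\Big\|\int_s^{s'}Q\Big\|_\alpha\le C_\delta\,\rho(s'-s)\qquad(0\le s<s'\le1).$$

Let $E_j$ be the orthogonal projection, in the variable $s\in[0,1)$, onto the functions which are affine on each interval of generation $j$. On such an interval, its kernel is bounded by $4\cdot4^j$, and the derivative of the kernel by $6\cdot16^j$. Hence $E_j$ has norm at most $4$ on $L^1$ and on $L^\infty$, and $\int_0^1\|Q-E_jQ\|\,ds\to0$ as $j\to\infty$. Moreover, by an integration by parts, any norm in $z$ of $E_jQ(s)$ is at most $10\cdot4^j$ times the largest norm of the integrals of $Q$ over subintervals. The functions $Q_j=(E_{j+1}-E_j)Q$, extended by zero, are therefore $j$-balanced and satisfy
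$$\|Q_j(s)\|_\alpha\le C_\delta4^j\rho(4^{-j})=C_\delta\vartheta_j2^{j\alpha}.$$

Let $J$ be a large integer, to be fixed in terms of $\delta$ only, and let $\e$ be so small that $10\cdot4^J\Gamma_\e\le\delta$ and $\|w_\e\|\le\delta$. Treating separately the two terms of $Q_\e=P_\e-R_\e$, we get
$$\int_0^1\|E_JQ\|\,ds\le5\delta\quad\hbox{and}\quad\|E_JQ(s)\|\le C_\delta.$$
We introduce the two error terms
$$e(t)=\int_{\min I}^tk\,dt'+\int_0^{\tau(t)}\big(\|E_JQ\|+2\delta\big)\,ds,\qquad e_N(t)=\int_0^{\tau(t)}\|Q-E_NQ\|\,ds.$$
We have $0\le e\le9\delta$, and we choose $N>J$ such that $e_N\le\min(\delta,\eta/2)$.

For $\lambda\in\R$, $t=\tau^{-1}(s)$ and $x=y+q/\kappa$, we set
$$Z_\lambda(s,y,v,q)=\Big(x,\ \lambda+\phi(x,t)-B(t)+e(t)+v+\frac{\min(|q|^2,1)}{2\kappa},\ D\phi(x,t)+q\Big).$$
By the choice of $\mu$ and the bound on $E_JQ$, the map $Z_\lambda$ is Lipschitz continuous with a constant $C_\delta$. The functions
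$$f_j(s,y,v,q)=-Q_j\big(s,Z_\lambda([s]_j,y,v,q)\big)$$
are $j$-balanced, and $\|f_j(s)\|_\alpha\le\theta_j2^{j\alpha}$ with $\theta_j=C_\delta\sup_{i\ge0}\vartheta_i2^{-\nu|i-j|}$. This sequence satisfies $2^{-\nu}\le\theta_{j+1}/\theta_j\le2^\nu$ and, by (\ref{Y}), $\sum_j\theta_j^{1+\alpha}<\infty$. Replacing $[s]_j$ by $s$ changes $f_j$ by at most $C_\delta\theta_j2^{-j\alpha}$. We now fix $J$ such that the sum of these changes over $j\ge J$ is at most $\delta$, and such that $\sum_{j\ge J}\theta_j^{1+\alpha}\le\sigma(n,\alpha,\delta)$.

Proposition~\ref{cor} provides a function $\psi=\psi^\lambda$, continuous with respect to $\lambda$, such that (\ref{contact}) implies
\begin{equation}\label{sup2}
\psi_s+\big[(E_N-E_J)Q\big]\big(s,Z_\lambda(s,\bar y,\psi,D\psi)\big)\ge-2\delta\quad\hbox{at $(s,\bar y)$, for a.e. $s$ near $\bar s$.}
\end{equation}

\emph{Step 3: doubling of the space variable.} For $(x,t)\in V\times I$ and $y\in\R^n$, consider
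$$\Phi_\lambda(x,y,t)=\ue(x,t)+w_\e(t)-\phi(x,t)+B(t)-\frac\kappa2|x-y|^2-\psi^\lambda(\tau(t),y)-e(t)-e_N(t).$$
The function $\lambda\mapsto\max\Phi_\lambda$ is continuous and bounded on $\R$. We can therefore choose $\lambda$ such that $\max\Phi_\lambda=\lambda$. Let $(\bar x,\bar y,\bar t)$ be a maximum point and $\bar s=\tau(\bar t)$. Maximality in $y$ gives (\ref{contact}) and $\bar q:=D\psi(\bar s,\bar y)=\kappa(\bar x-\bar y)$, with $|\bar q|\le\delta$. Set
$$\bar z=\big(\bar x,\ue(\bar x,\bar t),D\phi(\bar x,\bar t)+\bar q\big).$$
The function $\Phi_\lambda$ differs from $\ue-\phi+B-\frac\kappa2|x-y|^2$ by at most $12\delta$. Comparing with the point $(x_\e,x_\e,t_\e)$ and using the strictness of the maximum, we see that $(\bar t,\bar z)\to(t_0,z_0)$ as $\delta$ and $\e$ tend to $0$. We fix $\delta$, and then $\e$, so small that $(\bar x,\bar t)$ is interior to $V\times I$, $\bar z$ is interior to $K$, $\phi_t(\bar x,\bar t)>0$ and $D^2\phi(\bar x,\bar t)+\kappa\,\Id<X$.

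We test $\ue$ at $(\bar x,\bar t)$ with
$$\tilde\phi(x,t)=\phi(x,t)+\frac\kappa2|x-\bar y|^2,\qquad\tilde b=b+\dot w_\e-\dot\tau\,\psi_s(\tau,\bar y)-\dot e-\dot e_N.$$
Let $Z(t)$ be the value of $Z_\lambda(s,\bar y,\psi(s,\bar y),D\psi(s,\bar y))$ at $s=\tau(t)$. The equality $\Phi_\lambda(\bar x,\bar y,\bar t)=\lambda$ means that
$$\bar z+(0,w_\e(\bar t),0)=Z(\bar t)+(0,e_N(\bar t),0).$$
Hence $z+(0,w_\e(t),0)$ is within $\eta$ of $Z(t)$ when $(t,z)$ is near $(\bar t,\bar z)$. For such $(t,z)$ and for $X'$ near $D^2\tilde\phi(\bar x,\bar t)$, we use successively the ellipticity, the inequality $b\le f$ with the definition of $k$, and (\ref{sup2}). This gives, for a.e. $t$,
\begin{align*}
\Fe(t,z,X')\ \ge\ f_\e(t,z)\ &\ge\ b+\dot w_\e+Q_\e(t,Z(t))-k\\
&\ge\ b+\dot w_\e-\dot\tau\,\big(\psi_s+2\delta+\|E_JQ\|+\|Q-E_NQ\|\big)-k\ =\ \tilde b(t).
\end{align*}
Since $\ue$ is a subsolution, $\phi_t(\bar x,\bar t)=\tilde\phi_t(\bar x,\bar t)\le0$, which is a contradiction. \fin

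\section{On some consequences and extensions}

We first consider \emph{nonlinearities without H\"older regularity}. In {\bf (F1)}, it is enough to control the modulus of continuity at a single scale, the square root of the rate of convergence in {\bf (F2)}.

\begin{corollary}\label{one}
Assume that, for every $X$, every box $K$ and every compact interval $I\subset(0,T)$, there are positive numbers $\eta_\e\to0$ such that, norms and moduli being taken on $K$,
$$\sup_{s,t\in I}\Big\|\int_s^t(\Fe-F)(t',\cdot,X)\,dt'\Big\|\le\eta_\e^2\quad\hbox{and}\quad\int_I\omega\big(\Fe(t,\cdot,X),\eta_\e\big)\,dt\to0.$$
Then the conclusion of Theorem~\ref{mr}\,(a) holds.
\end{corollary}

\noindent{\bf Proof:} It suffices to check (\ref{norm}) along a subsequence, with $\alpha=1$ and some $\rho$ satisfying (\ref{Y}). We take $w_\e(t)=\int_{t_0}^t(f_\e-f)(t',z_0)\,dt'$, so that $|w_\e|\le\eta_\e^2$. Let
$$m_\e(t)=\omega(f_\e(t),\eta_\e)+\omega(f(t),\eta_\e),\qquad\gamma_\e=\eta_\e+\int_Im_\e\,dt\to0.$$
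Let $h_\e$ be the mollification in $z$ of $f_\e-f$ at radius $\eta_\e$, and $\tilde H_\e=h_\e-h_\e(t,z_0)$. Then $\tilde G_\e=P_\e-\tilde H_\e$ satisfies $\|\tilde G_\e(t)\|\le Cm_\e(t)$. Moreover $\|\tilde H_\e(t)\|_1\le Cm_\e(t)/\eta_\e$ and $\|\int_s^t\tilde H_\e\|_1\le C\eta_\e$. Thus (ii) holds with $\mu_\e=m_\e/\gamma_\e$ and with $\rho_\e(h)=\min(\eta_\e,\gamma_\e h/\eta_\e)$ in place of $\rho$. Since $\int_0^\infty\rho_\e(h)^2h^{-2}dh=2\gamma_\e$, we extract a subsequence with $\sum\gamma_\e^{1/2}<\infty$ and take $\rho=\sum\rho_\e$. \fin

Next, (ii) can be expressed in terms of \emph{generalized variations}. Its right-hand side may be replaced by $C\rho(\tau_\e(t)-\tau_\e(s))$, where the $\tau_\e$ are nondecreasing and uniformly bounded. Indeed, replace $H_\e$ by its averages on a fine partition of $I$, and $\tau_\e$ by its piecewise affine interpolant. By the concavity of $\rho$, (ii) then holds with the constant $3C$. The change in $H_\e$ is arbitrarily small in $L^1(I;C(K))$ and can be put in $G_\e$. In particular, stability holds if (ii) is replaced by a uniform bound on the $q$-variation in $C^{0,\alpha}(K)$ of the primitives of the $H_\e$, with
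$$1\le q<\frac2{2-\alpha}.$$
It is enough to take $\rho(h)=h^{1/q}$, and for $\tau_\e(t)$ the $q$-th power of the variation up to time $t$. By part (b), this range of $q$ is optimal.

Finally, the proof is local in $z$, and the doubled variable $y$ is not constrained to lie in $\Omega$. It therefore applies to \emph{boundary conditions} $L(x,t,u,Du)=0$ in the viscosity sense, with $L$ continuous, if the assumptions on the $\Fe$ hold in a neighborhood of $\overline\Omega$. One maximizes over $x\in V\cap\overline\Omega$ and notes that the inequality $L>0$ at $(t_0,z_0)$ persists at $(\bar t,\bar z)$. For the \emph{singular equations} of the level-set approach, it gives the viscosity inequality at every point where $D\phi\ne0$, as soon as the assumptions hold on the boxes which avoid $\{p=0\}$. The points where $D\phi=0$ need a separate assumption, such as {\bf (F3)} in \cite{B}.

\section{A discussion of the assumptions: optimality and typical examples}\label{disc}

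The counterexamples below are written for $n=1$. They give examples in any dimension by adding dummy variables. Let $\Theta(q)=\max(-1,\min(1,q))$. The mechanism is already visible on one scale. With $\varphi=kx+k^2t$, the function $u=t/2-k^{-2}\cos\varphi$ is a classical solution of
\begin{equation}\label{single}
u_t-\sin\varphi-\Theta(ku_x)\sin\varphi-\tfrac12\cos2\varphi=0.
\end{equation}
As $k\to\infty$, these Hamiltonians are uniformly bounded and their primitives are $O(k^{-2})$, yet $u\to t/2$. So {\bf (F1)} cannot simply be dropped. Since their Lipschitz constants are $O(k)$, the modulus in Corollary~\ref{one} cannot be evaluated at a scale $o(\eta_\e)$ either. To prove (b), we superpose many small copies of (\ref{single}). A cut-off is needed to keep the H\"older norm in $x$ under control where the Hessian is large.

\medskip
\noindent{\bf Proof of Theorem~\ref{mr}\,(b):} \emph{Step 1: choice of the scales.} We have $\sum\vartheta_j^{1+\alpha}=\infty$. Decreasing the numbers (\ref{vt}) if necessary, we may assume that $0<\vartheta_j\le1$ and $\vartheta_j\to0$, the series still being divergent. Let $S$ be the set of the $j$ such that $\vartheta_i\le2^{\nu|i-j|}\vartheta_j$ for all $i$. For each $i$, the maximum of $j\mapsto\vartheta_j2^{-\nu|i-j|}$ is at least $\vartheta_i$, and it is attained at a point of $S$ by the triangle inequality. Hence $\sum_{j\in S}\vartheta_j^{1+\alpha}=\infty$. This remains true for the intersection of $S$ with a suitable residue class modulo any given integer.

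Renumbering the pairs $(2^j,\vartheta_j)$ so selected, we obtain, for any given $R\ge2$, sequences $(k_j)$ and $(\theta_j)$ with $k_{j+1}\ge Rk_j$, $\theta_j\to0$, $\sum\theta_j^{1+\alpha}=\infty$ and
\begin{equation}\label{sel}
\theta_jk_j^{\alpha-2}\le\rho(k_j^{-2}),\qquad(k_i/k_j)^\nu\le\theta_j/\theta_i\le(k_j/k_i)^\nu\quad\hbox{for }i<j.
\end{equation}
Let $a>0$ be small. For each $\e$ we choose a finite block of consecutive indices, which goes to infinity as $\e\to0$, on which $a\le\sum\theta_j^{1+\alpha}\le2a$ and $\sum\theta_j^{1+\alpha}\to a$. All sums are now restricted to this block. Let $[t]_j$ now denote the largest multiple of $2\pi k_j^{-2}$ which does not exceed $t$.

Suppose that $\Fe=\sum_jH_j$, where $\|H_j(t)\|_\alpha\le C\theta_jk_j^\alpha$ and $H_j$ has mean zero in $t$ on each maximal interval where $[t]_j$ is constant. By (\ref{sel}), $\theta_jk_j^\alpha$ increases geometrically and $\theta_jk_j^{\alpha-2}$ decreases geometrically. Using also the concavity of $\rho$, we get
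\begin{equation}\label{adm}
\Big\|\int_t^{t+h}\Fe\Big\|_\alpha\le C\sum_j\theta_jk_j^\alpha\min(h,k_j^{-2})\le C\max_j\rho(k_j^{-2})\min(hk_j^2,1)\le C\rho(h).
\end{equation}
The sum also tends to $0$ uniformly in $h$. So \FA\ and {\bf (F2)} hold as required.

\smallskip
\emph{Step 2: the Hamiltonians.} Let $\varphi_j=k_jx+k_j^2t$ and
$$v=-\sum_i\theta_ik_i^{-2}\cos\varphi_i,\qquad p_j=\sum_{i<j}\theta_ik_i^{-1}\sin\varphi_i,\qquad Y_j=\partial_xp_j=\sum_{i<j}\theta_i\cos\varphi_i.$$
Let $\bar p_j$ and $\bar Y_j$ be the values of $p_j$ and $Y_j$ at $(x,[t]_j)$. Fix a smooth function $\zeta\ge0$, supported in $[-1,1]$, with $\zeta(0)=1$, and let $\Sigma_j=\sum_{i>j}\theta_i^{1+\alpha}$. We define
$$H_j=-\theta_j\sin\varphi_j+\frac{\Sigma_j}4\,\theta_j\zeta'(\bar Y_j)\cos\varphi_j-\theta_j^{1+\alpha}\zeta(\bar Y_j)\Big[\Theta\Big(\frac{k_j(p-\bar p_j)}{\theta_j}\Big)\sin\varphi_j+\frac12\cos2\varphi_j\Big].$$
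The mean of $H_j$ vanishes on the required intervals. Since $|\partial_x\bar Y_j|\le k_j$, the first two terms are $O(\theta_j)$, with Lipschitz constants $O(\theta_jk_j)$. The last term is $O(\theta_j^{1+\alpha})$. Its Lipschitz constant in $(x,p)$ is $O(\theta_j^\alpha k_j)$, because $|\partial_x\bar p_j|=|\bar Y_j|\le1$ on its support. By interpolation, $\|H_j(t)\|_\alpha\le C\theta_jk_j^\alpha$.

\smallskip
\emph{Step 3: the subsolutions.} By (\ref{sel}), if $R$ is large,
$$\Big|\frac{k_j(v_x-\bar p_j)}{\theta_j}-\sin\varphi_j\Big|\le\sum_{i>j}\frac{\theta_ik_j}{\theta_jk_i}+2\pi\sum_{i<j}\frac{\theta_ik_i}{\theta_jk_j}\le\frac14.$$
At $p=v_x$, the bracket in $H_j$ is therefore at least $\sin^2\varphi_j-\frac14+\frac12\cos2\varphi_j=\frac14$. In the same way, $|Y_j-\bar Y_j|\le C\theta_j$. Since $\sum\theta_i^2\le2a$, Taylor's formula applied to each difference $\zeta(Y_{i+1})-\zeta(Y_i)$ gives, for small $a$,
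$$\zeta(\bar Y_j)-\sum_{i<j}\theta_i\zeta'(\bar Y_i)\cos\varphi_i\ge1-C\theta_j-Ca\ge\frac12.$$
As $v_t=\sum_j\theta_j\sin\varphi_j$, exchanging the order of summation in the terms containing $\Sigma_j$ yields
$$v_t+\Fe(x,t,v_x)\le-\frac14\sum_j\theta_j^{1+\alpha}\Big(\zeta(\bar Y_j)-\sum_{i<j}\theta_i\zeta'(\bar Y_i)\cos\varphi_i\Big)\le-\frac a8.$$
Thus $\ue=v+at/8$ is a classical subsolution, hence a viscosity subsolution, and it converges uniformly to $at/8$. \fin

Each of these $\Fe$ is bounded, Lipschitz continuous in $(x,p)$ and piecewise continuous in $t$. By comparison, the solution of (\ref{Fe}) with zero initial datum is at least $at/8-o(1)$. So the failure concerns solutions as well as subsolutions.

\emph{More regularity in $z$ does not help.} Suppose that $\int_0^1\rho(h)^2h^{-2}dh=\infty$, and choose $k_j,\theta_j$ as in Step~1 with $\alpha=1$. The Hamiltonians
$$\Fe(x,t,p)=\sum_j\theta_jk_j\big(x\sin(k_j^2t)-p\cos(k_j^2t)\big)$$
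satisfy (\ref{adm}) locally in every $C^m$ norm. They admit the solutions
$$\ue(x,t)=xP(t)+\int_0^tP(s)\sum_j\theta_jk_j\cos(k_j^2s)\,ds,\qquad P(t)=\sum_j\theta_jk_j^{-1}\cos(k_j^2t).$$
The integral equals $\frac t2\sum\theta_j^2+O\big((\sum\theta_j/k_j)^2\big)$, so $\ue\to at/2$ locally uniformly. This is the classical area effect for differential equations, see \cite{K,Ly}.

\emph{Condition (iii) cannot be removed}, because of the same effect. Take $G_\e=\dot w_1$ and $H_\e=\dot w_2\,r$, with $w_1=\e^{1/4}\cos(t/\e)$ and $w_2=\e^{3/4}\sin(t/\e)$. Then (i), (ii), (\ref{Y}) and {\bf (F2)} hold with $\alpha=1$, $\rho(h)=h^{3/4}$ and $F=0$. But the solutions $-e^{-w_2}\int_0^te^{w_2}\dot w_1\,ds$ converge to $t/2$.

We end with the example which motivates \cite{B}, in the more general form
$$\ue_t+F(x,t,\ue,D\ue,D^2\ue)+\sum_{i=1}^m\dot w^i_\e(t)H_i(x,\ue,D\ue)=0,$$
where the $w_\e$ are $C^1$ and converge uniformly to a path $w$ with $\dot w\in L^1$. When $\|\dot w_\e\|_{L^1}$ is unbounded, the argument of \cite{B} needs a single Hamiltonian $H(p)$ with a smooth local flow. Theorem~\ref{mr} allows one to pass to the limit for any degenerate elliptic $F$ and any $H_i\in C^{0,\alpha}_{\rm loc}$, as soon as the $w_\e$ have a common modulus $\rho$ satisfying (\ref{Y}). Thus the range $\gamma+\alpha/2>1$, found in \cite{LSS} for $F=0$ and $H_i=H_i(p)$, remains valid for stability with second-order terms and with dependence on $x$ and $u$.

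In contrast with \cite{LSS}, our limit equation has to be integrable in time, and we make no claim about uniqueness. Also, the necessity of (\ref{Y}) concerns the whole class \FA. Equations with a special structure may be stable under less: for $F=0$ and $H_i(p)$ differences of convex functions, uniform convergence of the paths is enough \cite{LS2}.

\end{document}
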